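# The noise limit of synchrosqueezing: sharp error bounds, the optimal wave packet, and a minimax phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that the synchrosqueezed wave packet transform with scaling parameter $s$ estimates wave vectors of size $N$ in Gaussian noise, in dimensions $n=1,2$. His bounds are pointwise and require noise variance $\sigma^2\ll N^{-2-ns}$. We replace this by the sharp condition $\sigma^2\ll N^{-ns}$ in every dimension, reduce the error by a factor $N^{1-s}$, and obtain uniformity at the cost of a logarithm. We determine the optimal $s$ and show that the resulting transform is minimax rate optimal. We then prove that no procedure can even detect the signal once $\sigma^2$ exceeds $N^{-n/2}$ by a power of $\log N$. For phases of Hölder smoothness $\beta>2$, the critical variance is $N^{-n/\beta}$ up to constants. There the minimax relative error jumps from a negative power of $N$ to order one.

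## 1. Setting and previous results

Write $D=\nabla/(2\pi i)$, $\hat u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}dx$ and $B=[0,1]^n$. Fix $M\ge2$.

**Signals.** Following Yang [1], an *intrinsic mode type function* (IMT) of type $(M,N)$ is a function $\alpha e^{2\pi iN\phi}$ on $\mathbb R^n$, with $\alpha,\phi$ real and smooth, such that
$$M^{-1}\le\alpha\le M,\qquad|\nabla\alpha|\le M,\qquad M^{-1}\le|\nabla\phi|\le M,\qquad|\nabla^2\phi|\le M .$$
Its wave vector is $\omega=N\nabla\phi$. We observe $g=f+z$, where $z$ is noise and $f=\sum_{k=1}^Kf_k$. Each $f_k$ is an IMT of type $(M,N_k)$, with wave vector $\omega_k$.

**Transform.** The window $w\in C^2$ satisfies $\int w=1$, $(1+|x|)^2(|w|+|\nabla w|+|\nabla^2w|)\in L^1\cap L^2$, and
$$|\hat w(\xi)|\le\epsilon(1+|\xi|)^{-1}\qquad(|\xi|>1).\tag{1}$$
By dilation, there are compactly supported windows with $\epsilon>0$ arbitrarily small. For $s\in[1/2,1]$ and $|a|\ge1$, put $h=|a|^{-s}$ and
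$$u_{ab}(x)=h^{-n/2}u\Big(\frac{x-b}h\Big)e^{2\pi ia\cdot(x-b)},$$
$$V_g^u(a,b)=h^{-n/2}\langle g,u_{ab}\rangle=\int g(b+hy)\overline{u(y)}e^{-2\pi iha\cdot y}dy .$$
Write $V_g=V_g^w$. The wave packet transform is $W_g=h^{n/2}V_g$. Where it is nonzero, the reassignment rule is
$$v_g=\frac{\nabla_bW_g}{2\pi iW_g}=a+\frac{V_g^{Dw}}{hV_g}.\tag{2}$$
As in [1], we assume that the zones $Z_k=\{(a,b):|a-\omega_k(b)|\le|a|^s\}$ are disjoint.

**Noise.** We say that $z$ has *level* $\sigma$ if
$$\mathbb E\exp\big(|\langle z,u\rangle|^2/(4\sigma^2)\big)\le2\qquad\text{whenever }\|u\|_2\le1 .$$
This includes every centred real or complex Gaussian noise with $\mathbb E|\langle z,u\rangle|^2\le\sigma^2\|u\|_2^2$, stationary or not. *White noise* means circular complex Gaussian noise with $\mathbb E|\langle z,u\rangle|^2=\sigma^2\|u\|_2^2$. We use continuous versions of random fields.

Constants $c,C>0$ may depend on $n,M,K,w$, and on $\beta,\Omega$ introduced below. They never depend on $N,\sigma,s$ or $f$. Throughout, $N$ is large and
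$$\lambda=\sigma^2\log N .$$

**Yang's theorem** [1, §2.2]. Let $n\in\{1,2\}$, and suppose (1) holds with a decay exponent at least $4+2/(1-s)$ in place of $1$. Let $\sigma^2=\epsilon_1^{1+q}$ and $\delta=\sqrt\epsilon+\epsilon_1^{1/2-p}$, where $q>0$ and $0<p\le1/2$. Let the $N_k$ be large, so that in particular $N_k^{1-2s}\lesssim\epsilon$. At a fixed $(a,b)\in Z_k$ with $|V_g|\ge\delta$,
$$|v_g-\omega_k|/|\omega_k|\lesssim\sqrt\epsilon+\epsilon_1^p .\tag{3}$$
The lower bound for the probability of (3) contains the factor $1-\exp(-cN_k^{-2-ns}\epsilon_1^{-q})$ and an additional polynomial error term. It is therefore informative only if $\sigma^2\ll N_k^{-2-ns}$. Yang poses three problems: weaken the variance requirement, improve the probability, and find the optimal $s$.

**Other work.**

- Pointwise robustness of one-dimensional wavelet synchrosqueezing is proved in [2, 3].
- Sourisseau, Wu and Zhou [4] find the law of the reassignment rule and a central limit theorem, for a one-dimensional pure tone and a fixed Gaussian window.
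- Wu and Zhou [5] prove bounds that are uniform in time, under nonstationary non-Gaussian noise, in one dimension with a fixed window. Their noise class is not contained in ours.
- The bias–variance choice of a window, and pointwise minimax bounds for a time-varying frequency, are classical in one dimension [6, 7].
- Detectors for one-dimensional chirps are developed in [8, 9]. Motivated by that problem, Arias-Castro, Candès, Helgason and Zeitouni [10] prove impossibility results for an idealized model, a path of shifted Gaussians in a graph.

To my knowledge, neither the minimax optimality of synchrosqueezing nor a matching impossibility threshold for the oscillatory model itself has been established before.

## 2. New results

Put
$$\zeta_k=h(\omega_k(b)-a),\qquad\kappa=(K-1)M\epsilon,\qquad\eta(a,b)=|V_z^w|+\sum_{j=1}^n|V_z^{D_jw}| .$$

**Theorem 1 (error of the reassignment rule).** Let $n\ge1$ and $s\in[1/2,1]$, and let $z$ have level $\sigma$. With $\Delta=C|a|^{1-2s}+\eta(a,b)$, the following hold for all $|a|\ge1$ and all $b$.

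(a) Outside $\bigcup_kZ_k$, we have $|V_g|\le KM\epsilon+\Delta$.

(b) On $Z_k$, we have $|V_g-f_k(b)\overline{\hat w(\zeta_k)}|\le\kappa+\Delta$ and
$$|V_g|\,|v_g-\omega_k(b)|\le|a|^s(\kappa+\Delta).$$

(c) For $t>0$,
$$\mathbb P(\eta(a,b)>t)\le C\exp\big(-ct^2/(\sigma^2|a|^{ns})\big).$$
Moreover, let $L\ge2$ and $0<\rho<1$. With probability at least $1-\rho$,
$$\eta(a,b)\le C\sigma|a|^{ns/2}\sqrt{\log(L/\rho)}\qquad\text{for all }1\le|a|\le L,\ b\in B .$$

To compare with (3), use Yang's parameters and take $t=\sqrt{\epsilon_1}$. Outside an event of probability $C\exp(-cN_k^{-ns}\epsilon_1^{-q})$, the condition $|V_g|\ge\delta$ implies
$$|v_g-\omega_k|/|\omega_k|\lesssim N_k^{s-1}(\sqrt\epsilon+\epsilon_1^p).$$
The exponent in the probability gains a factor $N_k^2$, the polynomial error term disappears, and the estimation error is smaller by a factor $N_k^{1-s}$.

Next we consider the whole synchrosqueezed picture. Suppose $N\le N_k\le MN$ and $\epsilon\le1/(8KM^2)$. Call $(a,b)$ *retained* if
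$$N/(2M)<|a|<2M^2N\qquad\text{and}\qquad|V_g(a,b)|>1/(2M).$$
Let $\mathcal S(b)$ be the set of values $\operatorname{Re}v_g(a,b)$ at retained points. Its closure is the support of the thresholded synchrosqueezed energy distribution at $b$. With $d_H$ the Hausdorff distance, put
$$\mathrm{Err}=\sup_{b\in B}d_H\big(\mathcal S(b),\{\omega_1(b),\dots,\omega_K(b)\}\big).$$

**Theorem 2 (uniform accuracy and sharpness).**

(a) If $z$ has level $\sigma$ and $N^{1-2s}+\sqrt\lambda N^{ns/2}\le c$, then with probability at least $1-1/N$,
$$\mathrm{Err}\le C\big(N^{1-s}+\sqrt\lambda\,N^{s+ns/2}+\kappa N^s\big).$$

In (b)–(d), the noise is white.

(b) For every $f$, $(a,b)$, $\omega\in\mathbb R^n$ and $t>0$,
$$\mathbb P\big(|V_g|\,|\operatorname{Re}v_g-\omega|\ge t|a|^s\ \big|\ V_g\big)\ge c\exp\big(-Ct^2/(\sigma^2|a|^{ns})\big).$$

(c) Fix $s\in(1/2,1]$. For large $N$ there is a single IMT such that, for every $\sigma$, with probability at least $c$,
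$$\mathrm{Err}\ge c\big(N^{1-s}+N^s\min\{1,\sigma N^{ns/2}\}\big).$$

(d) The laws of $(W_g,\nabla_bW_g)(a,b)$ and $(W_z,\nabla_bW_z)(a,b)$ are within total variation distance $C/(\sigma|a|^{ns/2})$.

Thus the tail exponent in Theorem 1 and the variance scale $N^{-ns}$ are sharp.

**The optimal $s$.** Suppose $\kappa=0$, meaning that $K=1$ or that $\hat w$ is supported in the unit ball. Let $\sigma^2=N^{-\gamma}$ with $n/2<\gamma\le n+2$. By (a), the choice
$$s^*=\frac{\gamma+2}{n+4}$$
gives $\mathrm{Err}\le CN^{1-s^*}\sqrt{\log N}$. By (c), every other fixed $s\in(1/2,1]$ is worse, in the worst case, by a power of $N$.

The last theorem concerns arbitrary procedures. Fix $\beta\ge2$ and put $d=\lceil\beta\rceil-1$. Let $\mathcal F_\beta$ consist of the IMTs of type $(M,N)$ that also satisfy
$$|\nabla^j\phi|\le M\quad(1\le j\le d),\qquad|\nabla^d\phi(x)-\nabla^d\phi(y)|\le M|x-y|^{\beta-d}.$$
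Then $\mathcal F_2$ is exactly Yang's class. We observe one $f\in\mathcal F_\beta$ in white noise on a fixed bounded open set $\Omega\supset B$. Define
$$\mathcal R=\inf_{\tilde\omega}\sup_{f\in\mathcal F_\beta}\mathbb E\sup_{b\in B}\frac{|\tilde\omega(b)-\omega(b)|}N,\qquad r=\max\Big\{(\lambda/N^2)^{1/(2\beta+n)},\ \lambda^{1/n}\Big\},$$
where the infimum is over all estimators.

**Theorem 3 (minimax rate and noise limit).**

(a) If $\sigma^2\le cN^{-n/\beta}$ and $Nr^{\beta-1}\ge1$, then $\mathcal R\asymp r^{\beta-1}$.

(b) Suppose that
$$\sigma^2\ge CN^{-n/\beta}\quad(\beta>2),\qquad\text{or}\qquad\sigma^2\ge CN^{-n/2}(\log N)^{(n+1)/2}\quad(\beta=2).$$
Then $\mathcal R\ge1/5$. Moreover, there is a prior on $\mathcal F_\beta$ under which the total variation distance between the data and pure noise tends to $0$.

(c) If $\sigma^2\le cN^{-n/\beta}$, some test distinguishes $f=0$ from $f\in\mathcal F_\beta$ with worst-case error probabilities tending to $0$.

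There are two main consequences.

*Synchrosqueezing is optimal on Yang's class.* Let $\beta=2$, $\kappa=0$ and $N^{-n-2}\le\lambda\le cN^{-n/2}$. Choose $s$ so that $N^{-s}=r$. Theorem 2(a) gives $\mathrm{Err}\le CNr$, which is the minimax rate. With a compactly supported window, only data in $\Omega$ are used. By Theorem 3(b), no method tolerates more than a polylogarithmic factor of additional noise.

*For $\beta>2$, the transition is all-or-nothing.* At $\sigma^2=cN^{-n/\beta}$ the risk has order $N^{-1+1/\beta}(\log N)^{(\beta-1)/n}$. After multiplying $\sigma$ by a constant, it has order one.

The first branch of $r$ has the usual nonparametric exponent. Part (c) is in the spirit of [8, 9], and is included to show that (b) is sharp. The principal new argument is the proof of (b), in Section 6.

## 3. Proof of Theorem 1

**Lemma 4.** For $u\in\{w,D_1w,\dots,D_nw\}$, uniformly in $N_k$,
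$$\big|V_{f_k}^u(a,b)-f_k(b)\overline{\hat u(\zeta_k)}\big|\le C|a|^{1-2s}.$$

*Proof.* Put $F(y)=f_k(b+hy)e^{-2\pi ih\omega_k(b)\cdot y}-f_k(b)$. The quantity to bound is $|\int F\bar u\,e^{2\pi i\zeta_k\cdot y}dy|$. We have $F(0)=0$ and $|\nabla F(y)|\le C(h+N_kh^2|y|)$. Hence
$$\|F\bar u\|_1+\|\nabla(F\bar u)\|_1\le C(h+N_kh^2).$$
Together with one integration by parts, this bounds the integral by $C(h+N_kh^2)/(1+|\zeta_k|)$. Finally,
$$N_kh^2\le Mh^2|\omega_k(b)|\le M|a|h^2+Mh|\zeta_k|,$$
and $h\le|a|h^2=|a|^{1-2s}$. ∎

Part (a) and the first inequality of (b) follow from Lemma 4 and (1).

For the second inequality, (2) gives
$$hV_g\,(v_g-\omega_k(b))=V_g^{Dw}-\zeta_kV_g .$$
The carrier frequency $a$ has cancelled before any noise is estimated. This is the source of the gain of $N^2$.

Since $\widehat{Dw}(\xi)=\xi\hat w(\xi)$ and $|\zeta_k|\le1$, Lemma 4 shows that the right side is within $\Delta$ of
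$$\sum_{l\ne k}f_l(b)(\zeta_l-\zeta_k)\overline{\hat w(\zeta_l)} .$$
For $l\ne k$ we have $|\zeta_l|>1$ and $|\zeta_l-\zeta_k|\le1+|\zeta_l|$. By (1), the sum has norm at most $\kappa$. This proves (b).

For (c), note that $V_z^u=|a|^{ns/2}\langle z,u_{ab}\rangle$ and $\|u_{ab}\|_2=\|u\|_2$. Markov's inequality gives the pointwise bound.

For the uniform bound, extend $u_{ab}$ to $|a|<1$ by setting $h=1$ there. Differentiating in $a$ and $b$ shows that $(a,b)\mapsto u_{ab}\in L^2$ is $CL$-Lipschitz on $\{|a|\le L\}\times B$. Its image has bounded diameter. For $0<t\le1$, it can be covered by $(CL^2/t)^{2n}$ balls of radius $t$.

Dudley's inequality [16, Theorem 8.1.6] applies to a process whose increments have sub-Gaussian norm at most $C\sigma$ times the distance. It bounds the oscillation, with probability at least $1-2e^{-x^2}$, by
$$C\sigma\Big(\int_0^\infty\sqrt{\log\operatorname{Cov}(t)}\,dt+x\cdot\operatorname{diam}\Big),$$
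where $\operatorname{Cov}(t)$ is the covering number. Here this is at most $C\sigma(\sqrt{\log L}+x)$. Apply it to the real and imaginary parts of $\langle z,u_{ab}\rangle$ for each of the $n+1$ functions $u$, and add the pointwise bound at one base point. ∎

*Remark.* The pointwise bound uses only the laws of $n+1$ coefficients. For stationary Gaussian noise with spectral density $\Sigma$, it therefore holds with $\sigma^2$ replaced by the local average $\int(1+|\xi|^2)|\hat w(\xi)|^2\Sigma(a+|a|^s\xi)\,d\xi$.

## 4. Proof of Theorem 2

**(a)** Apply Theorem 1(c) with $L=2M^2N$ and $\rho=1/N$. On the resulting event,
$$\Delta\le C\big(N^{1-2s}+\sqrt\lambda N^{ns/2}\big)\le1/(8M)$$
throughout the frequency band, for all $b\in B$.

Outside $\bigcup_kZ_k$ we then have $|V_g|\le1/(4M)$. So every retained point lies in some $Z_k$, where it satisfies $|v_g-\omega_k(b)|\le CN^s(\kappa+\Delta)$.

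Conversely, at $a=\omega_k(b)$ we have $\zeta_k=0$ and $|V_g|\ge1/M-1/(4M)$. This point is retained, so every $\omega_k(b)$ is approximated by an element of $\mathcal S(b)$.

**(b) and (d)** Put $\tau=\sigma|a|^{ns/2}$. The vector $(V_g^w,V_g^{Dw})$ is the sum of a bounded deterministic vector and a circular Gaussian vector with covariance $\tau^2\Gamma$. Here $\Gamma$ is the Gram matrix of $w,D_1w,\dots,D_nw$. It is nonsingular, because $\hat w,\xi_1\hat w,\dots,\xi_n\hat w$ are linearly independent near $0$.

A bounded shift of such a Gaussian changes its law by at most $C/\tau$ in total variation. This proves (d).

Conditionally on $V_g$, the variable $V_g^{D_1w}$ is a shifted circular Gaussian whose variance is a fixed positive multiple of $\tau^2$. By (2), the first coordinate of $h|V_g|(\operatorname{Re}v_g-\omega)$ is then a real Gaussian with variance $c\tau^2$. Its two-sided tail is smallest when its mean is zero. This proves (b).

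**(c)** Choose a real $\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ with $|\nabla\psi|,|\nabla^2\psi|\le1/2$, such that $I_\psi=\int\partial_1\psi\,\bar w$ has nonzero real part. This is possible because $\partial_1\operatorname{Re}w$ is continuous and not identically zero. Set
$$h=N^{-s},\qquad\nu=Nh^2,\qquad\phi(x)=x_1+h^2\psi(x/h),\qquad\alpha=1 .$$
Take $b=0$ and $a=\omega(0)=(N,0,\dots,0)$. Then $\nu\to0$, and
$$V_f=\int e^{2\pi i\nu\psi}\bar w=1+O(\nu),\qquad V_f^{D_1w}=\nu\int\partial_1\psi\,e^{2\pi i\nu\psi}\bar w=\nu I_\psi+O(\nu^2).$$

Suppose first that $\tau\le c_1\nu$, with $c_1$ small. With probability at least $1/2$ we have $\eta\le Cc_1\nu$. Then $(a,0)$ is retained, and (2) gives $|\operatorname{Re}v_g-\omega(0)|\ge c\nu/h=cN^{1-s}$. In this case $N^{1-s}\ge N^s\tau$, so the claim follows.

Suppose instead that $\tau>c_1\nu$. The event $\{\operatorname{Re}V_z\ge0,\ |V_z|\le C\tau\}$ has probability at least $1/4$ and is determined by $V_g$. On it, $1/2<|V_g|\le C(1+\tau)$, so $(a,0)$ is retained. Part (b) with $t=\tau$ gives an error of at least $cN^s\min\{1,\tau\}$, with probability at least $c$. This error is also at least $cN^{1-s}$. ∎

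## 5. Proof of Theorem 3(a) and (c)

### 5.1. Preliminaries

For a polynomial $Q$, let $\|Q\|$ be the largest absolute value of its coefficients.

**Lemma 5.** Fix $d$, $\delta>0$, and an integrable function $u$ on the unit ball. There is a constant $C$ with the following property. Let $Q$ be a real polynomial of degree at most $d$ with $Q(0)=0$, and let $R$ be a real $C^1$ function with $|\nabla R|\le\Lambda$ on the ball. If $|\int e^{2\pi i(Q+R)}u|\ge\delta$, then $\|Q\|\le C(1+\Lambda)$.

*Proof.* Otherwise there is a sequence of examples with $\|Q_m\|/(1+\Lambda_m)\to\infty$. Along a subsequence, $Q_m/\|Q_m\|$ converges to a nonconstant polynomial $Q_\infty$, and $F_m=e^{2\pi i(Q_m+R_m)}$ converges weak-* in $L^\infty$ to some $F$. Consider the identity
$$\frac{DF_m}{\|Q_m\|}=\frac{\nabla Q_m+\nabla R_m}{\|Q_m\|}\,F_m .$$
In distributions, the left side tends to $0$ and the right side tends to $F\nabla Q_\infty$. Since $\nabla Q_\infty\ne0$ almost everywhere, $F=0$. This contradicts $|\int Fu|\ge\delta$. ∎

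For the upper bound in (a), it suffices to estimate $\omega(b)$ at each fixed $b\in B$ with error $CNr^{\beta-1}$ and failure probability $N^{-n-1}$. Indeed, do this on a grid of mesh about $1/N$, extend by nearest neighbours, and project onto the ball of radius $MN$. The function $\omega$ is $MN$-Lipschitz. So both the extension and the failure event contribute $O(1/N)=O(r^{\beta-1})$ to the risk.

In this section, $w\ge0$ is a fixed smooth function supported in the unit ball, with $\int w=1$. For a width $h\to0$, to be chosen, put $\Lambda=Nh^\beta$ and write
$$\Theta(y)=N\big(\phi(b+hy)-\phi(b)\big)=T(y)+R(y),$$
where $T$ is the Taylor polynomial of degree $d$ at $0$. Write $C^\beta$ for $C^{d,\beta-d}$. Then
$$\|T\|\le CN,\qquad\|R\|_{C^\beta([-1,1]^n)}\le C\Lambda,\qquad\nabla T(0)=h\omega(b),\tag{4}$$
$$|f(b+hy)-f(b)e^{2\pi i\Theta(y)}|\le Mh\qquad(|y|\le1).\tag{5}$$

### 5.2. Upper bound when $\lambda\le c_0N^{-n/\beta}$

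We use a higher-order reassignment rule. Its algebra is that of the distribution derivative method [13] and of high-order and chirplet synchrosqueezing [14, 15].

Let $c_0\le1$ be small and take $h=r=(\lambda/N^2)^{1/(2\beta+n)}$. Then
$$h\le\Lambda=\sqrt\lambda\,h^{-n/2}=(\lambda N^{n/\beta})^{\beta/(2\beta+n)},$$
where the inequality is the hypothesis $Nr^{\beta-1}\ge1$. In particular, $\Lambda$ is small.

Let $m(y)$ be the column vector of monomials of degree at most $d-1$, with first entry $1$. Let $P$ range over real polynomials of degree at most $d$ with $P(0)=0$ and $\|P\|\le CN$, whose coefficients lie on a grid of small fixed mesh. There are $N^{O(1)}$ of them. Define
$$A=\int g(b+hy)e^{-2\pi iP}\,w\,mm^{\mathsf T}dy,\qquad p_j=-\int g(b+hy)e^{-2\pi iP}D_j(wm)\,dy,$$
$$v_j(P)=h^{-1}\big(\partial_jP(0)+[A^{-1}p_j]_1\big).$$
For $d=1$ and $P=ha\cdot y$, this is the rule (2).

Let $\mu_0>0$ be the least eigenvalue of $\int w\,mm^{\mathsf T}$, and put $\delta=\mu_0/(2M)$. Retain $P$ if the least singular value of $A$ is at least $\delta$.

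Let $A^0,p_j^0$ be the same integrals with $f(b)e^{2\pi iT(y)}$ in place of $g(b+hy)$. Each noise integral has variance $O(\sigma^2h^{-n})$. By (4), (5) and a union bound, with probability at least $1-N^{-n-1}$,
$$\|A-A^0\|+|p_j-p_j^0|\le C\big(h+\Lambda+\sqrt\lambda h^{-n/2}\big)\le C\Lambda\le\delta/2$$
for all $P$ and $j$. We work on this event.

If the mesh is small enough, the grid polynomial nearest to $T$ has $\|A^0-f(b)\int w\,mm^{\mathsf T}\|\le\delta/2$. It is therefore retained.

Now let $P$ be any retained polynomial. Then $\|A^0\|\ge\delta/2$. Lemma 5, applied to a largest entry of $A^0$, gives $\|T-P\|\le C$. Write $\partial_j(T-P)=m^{\mathsf T}q_j$, so that $|q_j|\le C$. Integration by parts gives $p_j^0=A^0q_j$. Hence
$$|A^{-1}p_j-q_j|\le\delta^{-1}|p_j-Aq_j|\le C\Lambda .$$
Since $\partial_jP(0)+[q_j]_1=\partial_jT(0)$, we obtain
$$|v(P)-\omega(b)|\le C\Lambda/h=CNr^{\beta-1}.$$
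So $\operatorname{Re}v(P)$, for the first retained $P$, is the required estimator.

### 5.3. Upper bound when $\lambda>c_0N^{-n/\beta}$, and the test

Take $h=L\lambda^{1/n}$, with $L$ a large constant. Then $\Lambda\ge1$, and $h\to0$ because $\sigma^2\le cN^{-n/\beta}$.

Let $\mathcal N$ be a minimal $1/100$-net, in the supremum norm on the unit ball, chosen from the set of all possible functions $\Theta$. The Kolmogorov–Tikhomirov bound [17, Theorem 2.7.1] says that the unit ball of $C^\beta([-1,1]^n)$ has $t$-entropy $O(t^{-n/\beta})$ in the supremum norm. With (4), this gives
$$\log|\mathcal N|\le C_1(\log N+\Lambda^{n/\beta}),$$
where $C_1$ does not depend on $L$ or $c$.

For $\Theta'\in\mathcal N$, let
$$G(\Theta')=\int g(b+hy)e^{-2\pi i\Theta'(y)}w(y)\,dy .$$
The probability that the noise part of some $G(\Theta')$ exceeds $1/(8M)$ in modulus is at most $|\mathcal N|\exp(-c_2h^n/\sigma^2)$. Here
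$$h^n/\sigma^2=L^n\log N\qquad\text{and}\qquad h^n/\sigma^2\ge\Lambda^{n/\beta}/c .$$
For $L$ large and $c$ small, this probability is at most $N^{-n-1}$. Off this event, (5) gives
$$\Big|G(\Theta')-f(b)\int e^{2\pi i(\Theta-\Theta')}w\Big|\le\frac1{4M}\le\frac{|f(b)|}4\qquad\text{for all }\Theta'\in\mathcal N .$$

Let $\Theta^*=T^*+R^*$ maximize $|G|$ over $\mathcal N$. Some element of the net has $|\int e^{2\pi i(\Theta-\Theta')}w|\ge0.9$. Therefore
$$|G(\Theta^*)|\ge0.65|f(b)|,\qquad\Big|\int e^{2\pi i(\Theta-\Theta^*)}w\Big|\ge0.4 .$$
Lemma 5 gives $\|T-T^*\|\le C\Lambda$. So $h^{-1}\nabla T^*(0)$ estimates $\omega(b)$ with error at most $C\Lambda/h\le CNr^{\beta-1}$.

For Theorem 3(c), use this construction at $b=0$, designed for the variance $cN^{-n/\beta}$. The noise bound remains valid for smaller variances. With probability at least $1-N^{-n-1}$, the statistic $\max|G|$ is at most $1/(8M)$ if $f=0$, and at least $0.65/M$ if $f\in\mathcal F_\beta$.

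### 5.4. Lower bound in (a)

Let $h=c_3r$, with $c_3$ small. Under the hypotheses, $h\le N^{-1/(2\beta)}$. Fix a real smooth $\psi$ supported in the unit ball, with $\nabla\psi(0)\ne0$ and small $C^{d+1}$ norm. Choose $2h$-separated points $b_1,\dots,b_m\in B$ with $m\ge ch^{-n}$. Put
$$\phi_0=x_1,\qquad\phi_j=x_1+h^\beta\psi\big((x-b_j)/h\big),\qquad f_j=e^{2\pi iN\phi_j}\in\mathcal F_\beta .$$
The gradients $\nabla\phi_j$ are pairwise $ch^{\beta-1}$-separated in the supremum norm on $B$. The Kullback–Leibler divergence between the data laws for $f_j$ and $f_0$ is
$$\sigma^{-2}\|f_j-f_0\|_{L^2(\Omega)}^2\le C\sigma^{-2}\min\{N^2h^{2\beta+n},h^n\}\le Cc_3^n\log N .$$
The last step uses $\min\{N^2r^{2\beta+n},r^n\}=\lambda$.

For small $c_3$, these divergences are at most $\frac1{10}\log m$. Under this condition, Fano's method [18, Theorem 2.5] shows that every estimator errs by at least half the separation, with probability at least $c$, under some $f_j$. Hence $\mathcal R\ge cr^{\beta-1}$. ∎

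## 6. Proof of Theorem 3(b)

We construct a random phase whose gradient is hard to predict at every scale. This idea comes from the unpredictable paths of [11, 12], which were used for detection in [10].

Here the overlap of two signals is an oscillatory integral rather than a count of intersections. We bound it by local negative Sobolev norms and control these by Plancherel's theorem. This requires no nondegeneracy of Hessians. The moment computation follows the familiar local nondeterminism argument for local times.

### Step 1. The prior

Let $H=(\beta+2)/2$. For an integer $J$, to be chosen, put $h=2^{-J}$. Put $S=J+1$ if $\beta=2$, and $S=1$ if $\beta>2$.

Fix a real $\chi\in C_c^\infty((-3,3)^n)$ equal to $1$ on $[-2,2]^n$. For $l\in\mathbb Z^n$ and $0\le j\le J$, take independent random variables $U_l$, uniform on $[0,1]$, and $\xi_{j,l}$, uniform on $[-1,1]^n$. Define
$$\Psi_0(y)=\sum_lU_l\,\chi(y-l),\qquad\Psi_1(y)=\sum_{j=0}^J2^{jH}\sum_l\xi_{j,l}\cdot(2^{-j}y-l)\,\chi(2^{-j}y-l).$$
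For either fixed sign, let
$$\phi(x)=\pm x_1+N^{-1}(\Psi_0+\Psi_1)(x/h),\qquad f=e^{2\pi iN\phi}.$$

The sums over $l$ have bounded overlap, and $2^jh\le1$. So, as a function of $x$, level $j$ of $\Psi_1$ has all derivatives and Hölder seminorms of order at most $\beta$ bounded by $C2^{jH}(2^jh)^{-\beta}$. For $\Psi_0$ the bound is $Ch^{-\beta}$. Since $H=\beta$ when $\beta=2$, and $H<\beta$ otherwise, these bounds sum to at most $C_0Sh^{-\beta}$.

Let $J$ be the largest integer with $C_0Sh^{-\beta}\le N/2$. Then
$$f\in\mathcal F_\beta,\qquad\pm\partial_1\phi\ge\tfrac12,\qquad h^\beta\asymp S/N,\qquad J\asymp\log N .\tag{6}$$

### Step 2. The second moment

The likelihood ratio of a signal $f$ against pure noise is
$$\exp\big((2\operatorname{Re}\langle g,f\rangle-\|f\|^2)/\sigma^2\big),$$
with inner products in $L^2(\Omega)$. Let $\mathcal L$ be its average over the prior, and let primes denote an independent copy of the prior. Gaussian integration under pure noise gives
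$$\mathbb E_0\mathcal L^2=\mathbb E\,e^{2\operatorname{Re}\langle f,f'\rangle/\sigma^2}=\mathbb E\,e^{\mu\operatorname{Re}X},$$
where
$$\mu=\frac{2h^n}{\sigma^2},\qquad X=\int_{\Omega/h}e^{2\pi i(\Psi_0-\Psi_0'+\Psi_1-\Psi_1')}dy .$$
The total variation distance to pure noise is at most $\frac12(\mathbb E_0\mathcal L^2-1)^{1/2}$. We will show that $\mathbb E_0\mathcal L^2\to1$.

### Step 3. Averaging over $U$ and $U'$

Let $Q_k=k+[-1,1]^n$, and let $\mathcal K$ be the set of $k\in\mathbb Z^n$ for which $Q_k$ meets $\Omega/h$. This set has diameter at most $C2^J$. Choose $\theta\in C_c^\infty((-1,1)^n)$ whose integer translates sum to $1$. Put
$$u_k=\theta(\cdot-k)\,e^{2\pi i(\Psi_0-\Psi_0')},\qquad F_k=\mathbf 1_{Q_k\cap(\Omega/h)}\,e^{2\pi i(\Psi_1-\Psi_1')},$$
$$X_k=\int u_kF_k,\qquad Y_k=\int\frac{|\hat F_k(\zeta)|^2}{(1+|\zeta|^2)^n}\,d\zeta,\qquad I=\sum_{k\in\mathcal K}Y_k .$$
Then $X=\sum_{k\in\mathcal K}X_k$, and $Y_k\le\|F_k\|_2^2\le2^n$. The Sobolev norms of order $n$ of the $u_k$ are bounded by a constant. By Parseval and Cauchy–Schwarz, $|X_k|^2\le CY_k$.

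Condition on all the $\xi$ and $\xi'$. This fixes every $Y_k$. Since $\chi(\cdot-k)=1$ on $Q_k$, the variable $X_k$ is $e^{2\pi iU_k}$ times a quantity not involving $U_k$. So it has conditional mean zero.

Also, $X_k$ involves only those $U_l,U_l'$ with $|l-k|_\infty\le3$. Hence the $X_k$ in any one residue class modulo $7\mathbb Z^n$ are conditionally independent.

Apply Hölder's inequality across the $7^n$ classes. Within each class use Hoeffding's lemma: $\mathbb Ee^{tZ}\le e^{t^2x^2/2}$ for a centred real $Z$ with $|Z|\le x$. Averaging over $\xi,\xi'$ gives
$$\mathbb E_0\mathcal L^2\le\mathbb E\,e^{C_2\mu^2I}.\tag{7}$$

### Step 4. Averaging over one coefficient

Fix $k\in\mathcal K$ and $0\le j\le J$. Let $l$ be a lattice point nearest to $2^{-j}k$. For $y\in Q_k$ we have $|2^{-j}y-l|_\infty\le3/2$, so $\chi(2^{-j}y-l)=1$.

Consequently, up to a constant factor of modulus one,
$$F_k(y)=F^0(y)\exp\big(2\pi i\,2^{j(H-1)}\xi_{j,l}\cdot y\big),$$
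where $F^0$ does not involve $\xi_{j,l}$ and $\|F^0\|_2^2\le2^n$. Let $\mathbb E_{j,l}$ denote the average over $\xi_{j,l}$ alone. By Plancherel's theorem, for every $\zeta$,
$$\mathbb E_{j,l}|\hat F_k(\zeta)|^2=2^{-n}\int_{[-1,1]^n}\big|\widehat{F^0}(\zeta-2^{j(H-1)}\xi)\big|^2d\xi\le2^{-jn(H-1)} .$$
The weight $(1+|\zeta|^2)^{-n}$ is integrable. So, whatever the values of the other coefficients,
$$\mathbb E_{j,l}Y_k\le C2^{-jn(H-1)}.\tag{8}$$
Taking $j=J$ and summing over the $O(2^{Jn})$ points of $\mathcal K$ gives
$$\mathbb EI\le Ch^{n(H-2)}.\tag{9}$$

### Step 5. Moments of $I$

The term of $\Psi_1$ containing this $\xi_{j,l}$ is supported within $\ell^\infty$-distance $3.5\cdot2^j$ of $k$. Hence $Y_{k'}$ does not involve $\xi_{j,l}$ when $|k'-k|_\infty\ge5\cdot2^j$.

Let $m\ge2$, let $k_1,\dots,k_m\in\mathcal K$, and put $\ell=\min_{i<m}|k_m-k_i|_\infty$. We claim that
$$\mathbb E[Y_{k_1}\cdots Y_{k_m}]\le C(1+\ell)^{-n(H-1)}\,\mathbb E[Y_{k_1}\cdots Y_{k_{m-1}}].\tag{10}$$
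If $\ell<5$, use $Y_{k_m}\le2^n$. Otherwise take the largest $j\le J$ with $5\cdot2^j\le\ell$. Since $\ell\le C2^J$, we have $2^j\ge c\ell$. Average first over the coefficient $\xi_{j,l}$ associated with $k_m$. Only the last factor involves it, so (8) gives (10).

For fixed $k_1,\dots,k_{m-1}$,
$$\sum_{k_m\in\mathcal K}(1+\ell)^{-n(H-1)}\le\sum_{i<m}\ \sum_{k\in\mathcal K}(1+|k-k_i|_\infty)^{-n(H-1)}\le C(m-1)S .$$
Indeed, the inner sum is bounded when $H>2$, and is $O(J+1)$ when $H=2$. Summing (10) and using induction,
$$\mathbb EI^m\le(m-1)!\,(C_3S)^{m-1}\,\mathbb EI .$$

For $0\le t\le1/(2C_3S)$, expanding the exponential and using (9) gives
$$\mathbb Ee^{tI}-1\le2t\,\mathbb EI\le Ch^{n(H-2)}/S .\tag{11}$$
The right side tends to zero in both cases. If $\beta>2$, then $H>2$ and $h\to0$. If $\beta=2$, then $S\to\infty$.

### Step 6. Conclusion

By (7) and (11), $\mathbb E_0\mathcal L^2\to1$ provided $C_2\mu^2\le1/(2C_3S)$. This holds when $\sigma^2\ge Ch^n\sqrt S$. By (6),
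$$h^n\sqrt S\asymp N^{-n/\beta}S^{n/\beta+1/2},$$
so this is exactly the hypothesis of Theorem 3(b).

The priors for both signs therefore give data within $o(1)$ of pure noise, and hence within $o(1)$ of each other. By (6), the first coordinate of $\omega(0)/N$ is at least $1/2$ under one prior and at most $-1/2$ under the other. Under one of the two, any estimator errs by at least $1/2$ with probability at least $1/2-o(1)$. Thus $\mathcal R\ge1/4-o(1)\ge1/5$. ∎

## 7. What remains open

For $\beta=2$, the critical variance is determined only up to the factor $(\log N)^{(n+1)/2}$. A logarithmic gap also occurs in the lattice result of [10]. Theorem 3(b) is proved for a bounded observation domain, and Theorem 3(a) does not cover noise so small that $Nr^{\beta-1}<1$. The estimators use knowledge of $N,\sigma,M$ and $\beta$. The one in Section 5.3, which is needed only for the last logarithmic range of noise, is an exhaustive search.

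## References

1. H. Yang, Statistical analysis of synchrosqueezed transforms, *Appl. Comput. Harmon. Anal.* 45 (2018); arXiv:1410.5939.
2. G. Thakur, E. Brevdo, N. Fučkar, H.-T. Wu, The synchrosqueezing algorithm for time-varying spectral analysis: robustness properties and new paleoclimate applications, *Signal Process.* 93 (2013).
3. Y.-C. Chen, M.-Y. Cheng, H.-T. Wu, Non-parametric and adaptive modelling of dynamic periodicity and trend with heteroscedastic and dependent errors, *J. R. Stat. Soc. B* 76 (2014).
4. M. Sourisseau, H.-T. Wu, Z. Zhou, Asymptotic analysis of synchrosqueezing transform—toward statistical inference with nonlinear-type time-frequency analysis, *Ann. Statist.* 50 (2022); arXiv:1904.09534.
5. H.-T. Wu, Z. Zhou, Uncertainty quantification of synchrosqueezing transform under complicated nonstationary noise, arXiv:2506.00779.
6. V. Katkovnik, L. Stanković, Instantaneous frequency estimation using the Wigner distribution with varying and data-driven window length, *IEEE Trans. Signal Process.* 46 (1998).
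7. A. Nazin, V. Katkovnik, Minimax lower bound for time-varying frequency estimation of harmonic signal, *IEEE Trans. Signal Process.* 46 (1998).
8. E. Candès, P. Charlton, H. Helgason, Detecting highly oscillatory signals by chirplet path pursuit, *Appl. Comput. Harmon. Anal.* 24 (2008).
9. H. Helgason, *Nonparametric Detection and Estimation of Highly Oscillatory Signals*, Ph.D. thesis, Caltech, 2008.
10. E. Arias-Castro, E. Candès, H. Helgason, O. Zeitouni, Searching for a trail of evidence in a maze, *Ann. Statist.* 36 (2008).
11. I. Benjamini, R. Pemantle, Y. Peres, Unpredictable paths and percolation, *Ann. Probab.* 26 (1998).
12. O. Häggström, E. Mossel, Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions, *Ann. Probab.* 26 (1998).
13. M. Betser, Sinusoidal polynomial parameter estimation using the distribution derivative, *IEEE Trans. Signal Process.* 57 (2009).
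14. D.-H. Pham, S. Meignen, High-order synchrosqueezing transform for multicomponent signals analysis—with an application to gravitational-wave signal, *IEEE Trans. Signal Process.* 65 (2017).
15. S. Li, J. Chen, Q. Jiang, G. Yu, High-order synchrosqueezed wavelet-chirplet transform for instantaneous frequency and chirprate estimation, arXiv:2606.01965.
16. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
17. A. van der Vaart, J. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
18. A. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.
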